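\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\tth}{\mathtt{h}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\ch}{\mathtt{c}_{\mathtt h}}
\newcommand{\cg}{\mathtt{c}_{g}}
\newcommand{\Dh}{\mathtt{D}_{\mathtt h}}
\newcommand{\hWB}{\mathtt{h}_{\mathrm{WB}}}
\newcommand{\eWB}{\mathtt{e}_{\mathrm{WB}}}
\newcommand{\etaWB}{\eta_{\mathrm{WB}}}
\newcommand{\DBF}{\Delta_{\mathrm{BF}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
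\newcommand{\cA}{\mathcal{A}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bil}[2]{[\![\,#1\,,\,#2\,]\!]}

\title{\bf A short proof that Stokes waves at the critical depth\\ are modulationally unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berti, Maspero and Ventura proved that small Stokes waves of amplitude $\e$ are
modulationally unstable at the Whitham-Benjamin depth $\hWB\approx1.363$, and at all
depths above a threshold $\hWB-c\e^2+\dots$ with $c>0$. Their proof is a fourth order
expansion of the spectral problem, completed by computer algebra. We give a proof that
can be checked by hand and never expands the linearized operator. Symmetry reduces the
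Benjamin-Feir spectrum, figure 8 included, to the Hessian of Whitham's averaged
Lagrangian. In conformal variables this Lagrangian is the critical value of a cubic
functional, and the leading terms of three harmonics determine it to the order needed.
We also correct the value of the quartic coefficient that decides the instability:
it is $2.128\ldots$ instead of $5.655\ldots$.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Stokes waves are the periodic traveling solutions of the gravity water waves equations.
Whether a small Stokes wave withstands long wave perturbations depends on the depth
$\tth$ of the fluid. This paper concerns the depth at which the answer changes.

We first recall what is known, normalizing the period to $2\pi$. Benjamin and Feir
\cite{BF,Ben} and Whitham \cite{Wh} predicted instability when $\tth$ exceeds the
{\it Whitham-Benjamin depth}
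$$
\hWB=1.36278\ldots\, .
$$
Proofs were given by Bridges-Mielke \cite{BrM} and Hur-Yang \cite{HY} in finite depth and
by Nguyen-Strauss \cite{NS} in infinite depth. Berti-Maspero-Ventura \cite{BMV1,BMV3}
then described all four eigenvalues near zero as functions of the Floquet exponent $\mu$:
\begin{itemize}
\item {\it Below the critical depth} they are purely imaginary, if the amplitude is small enough.
\item {\it Above the critical depth} two of them leave the imaginary axis along a closed figure 8.
\end{itemize}

At $\tth=\hWB$ the leading coefficient of these analyses vanishes, and formal higher order
theories reached conflicting conclusions \cite{Jo,KM,Slu}. The question was settled in
favor of instability in \cite{BMV4}. That proof expands the Stokes wave and the linearized
operator to fourth order and the spectral projectors to third order, and then
block-diagonalizes by Lie series. The sign of the resulting coefficient is evaluated with
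Mathematica. We know of no other proof. The recent criteria for waves with vorticity
\cite{CN,FS,HHY} concern the leading coefficient, and the two-layer analysis in \cite{WW}
takes the one-layer quartic coefficient from \cite{BMV4}. See \cite{BDSD} for numerics
and \cite{RTB} for formal modulation theory near $\hWB$.

Our purpose is to give a short proof of the result of \cite{BMV4}.

\begin{teo}\label{thm:main}
{\bf (Modulational instability at and near $\hWB$)}
There is an analytic function $\underline\tth(\e)=-c\e^2+\cO(\e^4)$, with $c>0$, having
the following property. Let $\tth$ range in a compact subset of $(0,\infty)$ and let
$\e\ne0$ be small enough. If
\begin{equation}\label{threshold}
\tth>\hWB+\underline\tth(\e)\,,
\end{equation}
then the equations linearized at the Stokes wave of amplitude $\e$ have two eigenvalues
with nonzero, opposite real parts for every sufficiently small Floquet exponent $\mu>0$.
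If \eqref{threshold} fails, the four eigenvalues near zero are purely imaginary for small $\mu$.
In particular the wave is unstable at $\tth=\hWB$. At that depth the unstable Floquet
exponents fill an interval of length of order $\e^2$, and the unstable eigenvalues trace
a closed figure 8.
\end{teo}

Theorems \ref{thm:spectrum} and \ref{thm:eight} below are the detailed statements.

\paragraph{Main result.}
We use the setting of \cite[Section 2]{BMV3}. From there we take only the existence of the
Stokes waves and the definition and analyticity of the linearized operator.
\\[1mm]
{\bf The water waves equations.}
Gravity is set to $1$ and the bottom is placed at $y=0$. The fluid occupies
$0<y<\zeta(t,x):=\tth+\eta(t,x)$. The velocity potential $\Phi$ is harmonic, satisfies
$\Phi_y=0$ at $y=0$, and
\begin{equation}\label{WW}
\zeta_t+\zeta_x\Phi_x=\Phi_y\,,\qquad \Phi_t+\tfrac12|\nabla\Phi|^2+y=0
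\qquad\text{at } y=\zeta\,.
\end{equation}
In the unknowns $\eta$ and $\psi:=\Phi|_{y=\zeta}+\tth t$ this is the
Zakharov-Craig-Sulem system used in \cite{BMV3,BMV4}.
\\[1mm]
{\bf Stokes waves.}
These are the solutions for which $(\eta,\psi)$ is a periodic function of $x-ct$.

\begin{teo}\label{thm:stokes}
{\bf (Stokes waves \cite{Str}, \cite[Theorem 2.1]{BMV3})}
For small $\e$ there is a unique analytic family of $2\pi$-periodic Stokes waves, with
real analytic profiles $\eta_\e$ even and $\psi_\e$ odd, such that
$$
\eta_\e=\e\cos x+\cO(\e^2)\,,\quad \psi_\e=\e\,\ch^{-1}\sin x+\cO(\e^2)\,,\quad
c_\e=\ch+\cO(\e^2)\,,\qquad \ch:=\sqrt{\tanh\tth}\,.
$$
\end{teo}

Here $\e$ is the coefficient of the orthogonal projection of $(\eta_\e,\psi_\e)$ on
$(\cos x,\ch^{-1}\sin x)$. By uniqueness, changing $\e$ into $-\e$ translates the wave by $\pi$.
The waves, and the conformal map below, come from the analytic implicit function theorem,
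in which $\tth$ is one more parameter. They are therefore jointly analytic in $(\e,\tth)$.
\\[1mm]
{\bf Linearization at the Stokes waves.}
Let $(\mathsf U,\mathsf B)$ be the velocity $\nabla\Phi$ of the wave at the surface.
A linearized solution is a pair $(\hat\eta,\hat\Phi)$, with $\hat\Phi$ harmonic in the
unperturbed domain and $\hat\Phi_y=0$ at the bottom. In the frame moving with speed $c_\e$,
$\hat\eta$ and the surface trace $\hat\varphi$ of $\hat\Phi$ (the good unknown) satisfy
$$
\hat\eta_t=\big((c_\e-\mathsf U)\hat\eta\big)_x+\hat\Phi_y-\zeta_x\hat\Phi_x\,,\qquad
\hat\varphi_t=(c_\e-\mathsf U)\hat\varphi_x-\big(1+(\mathsf U-c_\e)\mathsf B_x\big)\hat\eta\,.
$$
Let $\xi+\im\sigma$ map the fluid domain conformally onto a strip $0<\sigma<d$, with
$\xi-x$ periodic and odd in $x$. The number $d$ is the {\it conformal depth}.
Parametrize the surface by $\xi$. Then $h:=(x_\xi\hat\eta,\hat\varphi)$ solves
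$h_t=\cL_\e h$, where, with $D:=-\im\pa_\xi$,
$$
\cL_\e:=\begin{bmatrix}\pa_\xi\circ(\ch+p_\e)& D\tanh(dD)\\ -(1+a_\e)&(\ch+p_\e)\pa_\xi\end{bmatrix},
\qquad \ch+p_\e:=\frac{c_\e-\mathsf U}{x_\xi}\,,\quad
1+a_\e:=\frac{1+(\mathsf U-c_\e)\mathsf B_x}{x_\xi}\,.
$$
The functions $p_\e,a_\e$ are real, even, analytic in $\e$, and vanish at $\e=0$.
\\[1mm]
{\bf Bloch-Floquet operator.}
The operator $\cL_{\mu,\e}:=e^{-\im\mu\xi}\cL_\e e^{\im\mu\xi}$ acts on $L^2(\bT,\bC^2)$,
$\bT:=\bR/2\pi\mathbb Z$, with domain $H^1$, and is analytic in $(\mu,\e,\tth)$.
At $\e=0$ its eigenvalues are
\begin{equation}\label{flat}
\im\big(\ch(n+\mu)\pm\Omega(n+\mu)\big)\,,\quad n\in\mathbb Z\,,\qquad
\Omega(k):=\sqrt{k\tanh(\tth k)}\,.
\end{equation}
Thus $0$ is an isolated eigenvalue of $\cL_{0,0}$ of algebraic multiplicity four.
For small $(\mu,\e)$ we call $\cV_{\mu,\e}$ the spectral subspace of the four eigenvalues
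of $\cL_{\mu,\e}$ near zero.
\\[1mm]
{\bf Notation.}
We write $\av{\cdot}$ for the average over a period. The symbol $r(\e^2,\mu^2)$, and
similar ones, stands for a real valued analytic function, which may change at each
occurrence, bounded by a constant times the sum of the moduli of its arguments.
All constants and smallness conditions are uniform for $\tth$ in compact subsets of
$(0,\infty)$. We set $\tau:=\tanh\tth$, $T:=\tau^2$, $s:=1-T$, and
\begin{equation}\label{linear}
\begin{gathered}
\cg:=\Omega'(1)=\frac{\tau+\tth s}{2\ch}\,,\qquad
u:=\ch-\cg=\frac{\tau-\tth s}{2\ch}>0\,,\\
\te_{22}:=-4\Omega''(1)=\frac{4(\tth^2\tau s+u^2)}{\ch}>0\,,\qquad \Dh:=\tth-\cg^2\,.
\end{gathered}
\end{equation}
The nonlinearity enters through two functions of the depth,
\begin{equation}\label{V23}
V_2:=\frac{9-10T+9T^2}{8T}\,,\qquad
V_3:=\frac{(3+T)(-27+36T+70T^2-12T^3-3T^4)}{128\,\tau^7}+\frac{s(9-5T^2)}{4\tau^3}\,.
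\end{equation}
Note that $V_2=1+9s^2/(8T)$ and $V_2':=\pa_\tth V_2=-9s^2(1+T)/(4\tau^3)$.
With the abbreviations
\begin{equation}\label{abbrev}
\begin{gathered}
X:=\frac{\tau+2\tth s}{2\Dh}\,,\qquad Y:=\frac{s\cg+2\ch}{2\Dh}\,,\qquad
\dot c:=\frac{V_2-s^2/4}{\ch}\,,\qquad \dot s:=2V_2'+\tau s^2\,,\\
\dot v:=\frac{\tth(\dot s+2\tau sX)+(4\ch-2\cg)\dot c+2uY}{2\ch}\,,
\end{gathered}
\end{equation}
we define $\eWB(\tth)$ and $\etaWB(\tth)$ by
\begin{align}
2\ch^3\,\eWB&:=2V_2-sX-2\ch Y\,,\label{eWB}\\
4\ch^5\,\etaWB&:=\underbrace{6V_3-sV_2'-2X\dot s-4Y\dot c-2\tau sX^2-(2+s)Y^2}_{=:\,\Theta}
-4XY\dot v-\frac{\te_{22}}{2\ch}X^2Y^2\,.\label{etaWB}
\end{align}
The functions $\eWB$, $\te_{22}$ and $2\cg$ are the functions $\eWB$, $\te_{22}$ and
$\te_{12}$ of \cite{BMV3,BMV4}. For $\etaWB$ see Remark \ref{rem:value}.

\begin{teo}\label{thm:spectrum}
{\bf (The four eigenvalues near zero)}
There are $\mu_0,\e_0>0$ such that, for $0<\mu<\mu_0$ and $|\e|<\e_0$, the restriction of
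$\cL_{\mu,\e}$ to $\cV_{\mu,\e}$ has in a suitable basis the matrix
$\mathrm{diag}(\mathtt U,\mathtt S)$, with
$$
\mathtt U=\begin{pmatrix}\im\mu\,\omega_1&-\frac\mu8\te_{22}\big(1+r(\e^2)\big)\\[1mm]
-\frac\mu8\DBF(\tth;\mu,\e)&\im\mu\,\omega_1\end{pmatrix},\qquad
\mathtt S=\begin{pmatrix}\im\mu\,\omega_0&\tanh(\tth\mu)+r(\mu\e^2)\\[1mm]
-\mu&\im\mu\,\omega_0\end{pmatrix}.
$$
Here $\omega_1=u+r(\e^2,\mu^2)$, $\omega_0=\ch+r(\e^2)$, and the Benjamin-Feir
discriminant is a real analytic function of $(\tth,\mu^2,\e^2)$ of the form
\begin{equation}\label{DBF}
\DBF(\tth;\mu,\e)=8\eWB(\tth)\e^2+8\etaWB(\tth)\e^4+r(\e^6)
-\te_{22}(\tth)\mu^2\big(1+r(\e^2,\mu^2)\big)\,.
\end{equation}
\end{teo}

The eigenvalues of $\mathtt S$ are purely imaginary. Those of $\mathtt U$ are
\begin{equation}\label{eig}
\lambda_1^\pm(\mu,\e)=\im\mu\,\omega_1\pm\tfrac\mu8\sqrt{\te_{22}}\,\big(1+r(\e^2)\big)
\sqrt{\DBF(\tth;\mu,\e)}\,,
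\end{equation}
so they leave the imaginary axis exactly when $\DBF>0$. The signs we need are
proved by elementary estimates in Appendix \ref{app}.

\begin{lem}\label{lem:signs}
{\bf (Signs of the coefficients)}
(i) $\Dh>0$ for all $\tth>0$. The function $\eWB$ has exactly one zero $\hWB$ in
$(0,\infty)$, and $\eWB'(\hWB)>0$. (ii) $\etaWB(\hWB)>0$.
\end{lem}

\begin{teo}\label{thm:eight}
{\bf (The figure 8 at $\tth=\hWB$)}
Let $\tth=\hWB$. There is an analytic function
$$
\underline\mu(\e)=\sqrt{8\etaWB(\hWB)/\te_{22}(\hWB)}\;\e^2\big(1+r(\e^2)\big)
$$
such that, for small $\e$, the eigenvalues \eqref{eig} have nonzero, opposite real parts if
$0<\mu<\underline\mu(\e)$, and are purely imaginary if $\underline\mu(\e)\le\mu<\mu_0$.
For $\e\neq0$ they trace a closed figure 8 as $\mu$ runs through
$[-\underline\mu(\e),\underline\mu(\e)]$.
\end{teo}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:eight}]
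The quotient $\DBF(\tth;0,\e)/(8\e^2)=\eWB+\etaWB\e^2+r(\e^4)$ is analytic in $(\tth,\e^2)$.
By Lemma \ref{lem:signs} and the implicit function theorem it has the sign of
$\tth-\hWB-\underline\tth(\e)$, where $\underline\tth(\e)=-c\e^2+\cO(\e^4)$ is analytic and
$c=\etaWB(\hWB)/\eWB'(\hWB)>0$. By \eqref{DBF}, $\DBF$ has negative derivative with
respect to $\mu^2$. This proves the dichotomy in Theorem \ref{thm:main}.

At $\tth=\hWB$ the equation $\DBF=0$ has a unique solution
$\mu^2=(8\etaWB/\te_{22})\e^4(1+r(\e^2))$, which defines $\underline\mu(\e)$.
On $[0,\underline\mu(\e)]$ the common imaginary part $\mu\omega_1$ of $\lambda_1^\pm$ is
strictly increasing, because $u>0$, and the real parts vanish only at the endpoints.
So $\lambda_1^\pm$ trace a simple closed loop issuing from the origin into the upper half plane.
Since $\cL_{-\mu,\e}=\overline{\cL_{\mu,\e}}$, negative $\mu$ give the conjugate loop.
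\end{proof}

\begin{rmk}\label{rem:value}
{\bf (The value of $\etaWB$)}
Conjugating $\mathtt U$ by a diagonal matrix multiplies $\DBF$ by an arbitrary factor
$1+r(\e^2)$. Hence Theorem \ref{thm:spectrum} determines $\etaWB$ only up to multiples of
$\eWB$, and only $\etaWB(\hWB)$ is intrinsic. Formula \eqref{etaWB} gives
$$
\etaWB(\hWB)\approx2.1282\,,\qquad c\approx1.628\,,
$$
whereas the arXiv version of \cite{BMV4} reports $\etaWB(\hWB)\approx5.65555$.
The explicit expression of this coefficient is the one part of the statements of
\cite{BMV4} that we do not reproduce. Two slips in Section 3 of that version account for
the difference. In its notation:
\begin{itemize}
\item $\im\gamma_{12}\mu\e^2$ is computed as a term of the upper right entry of the block $G$,
but is inserted in that entry with the opposite sign;
\item the jet $\mathcal B_3$ omits the term of order $\mu\e^2$ of
$|D+\mu|\tanh((\tth+\mathtt f_\e)|D+\mu|)$, which adds
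$\mathtt f_2\,s(1-\tth\tau)/\ch\approx0.030593$ to $\eta_{12}$.
\end{itemize}
These two coefficients enter the final result only through
$2x_{21}^{(1)}x_{22}^{(1)}(\gamma_{12}+\eta_{12})$. At $\hWB$ one has
$2x_{21}^{(1)}x_{22}^{(1)}\approx-2.01762$ and $\gamma_{12}\approx-0.858836$.
The corrected value is therefore
$$
5.65555-2.01762\,(2\cdot0.858836+0.030593)\approx2.1282\,,
$$
which agrees with ours. The qualitative conclusions of \cite{BMV4} are unaffected.
This comparison plays no role in our proofs.
\end{rmk}

\noindent{\bf Ideas and scheme of proof.}
In Section \ref{sec:red} symmetry alone gives Theorem \ref{thm:spectrum}, except for the
value of $\DBF$ at $\mu=0$. The rescaling by $\mu$ used there goes back to \cite{BMV3}.
Our version is close to those of Sun-Wahl\'en \cite{SW} and Fan-Sun \cite{FS}; the latter
also obtain a real matrix from reversibility.

The limit $\mu\to0$ is governed by the steady waves. In Section \ref{sec:lag} we compute
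Whitham's average \cite{Wh} of Luke's Lagrangian \cite{Luke} one order beyond \cite{Wh}.
Bridges-Ratliff \cite{BR} pointed out that this order is needed, since Whitham's truncation
bends the threshold the wrong way. Two known facts keep the computation short.
In conformal variables the functional is cubic (Babenko \cite{Bab}; in finite depth,
Constantin-Strauss-V\u{a}rv\u{a}ruc\u{a} \cite{CSV}). Moreover an error $\cO(\e^4)$ in a
critical point changes the critical value by only $\cO(\e^8)$ (Wigner's $2n+1$ rule).

In Section \ref{sec:whitham} we prove that Whitham's characteristic speeds are the slopes
of the eigenvalues at $\mu=0$, and compute their discriminant. Results of this kind are
known for other equations \cite{Se,BNR,CMP}, and the link with Whitham's theory also
underlies \cite{BrM}. Here it follows from one algebraic identity. The Schur complement
that we use appears, at leading order, in \cite{BMR}.

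\section{Reduction by symmetry of the eigenvalues near zero}\label{sec:red}

The generalized kernel of $\cL_{0,0}$ has the real basis
$$
f_1^+:=\begin{bmatrix}\cos\xi\\ \ch^{-1}\sin\xi\end{bmatrix},\quad
f_0^+:=\begin{bmatrix}1\\0\end{bmatrix},\quad
f_1^-:=\begin{bmatrix}-\sin\xi\\ \ch^{-1}\cos\xi\end{bmatrix},\quad
f_0^-:=\begin{bmatrix}0\\1\end{bmatrix},
$$
and $\cL_{0,0}f_0^+=-f_0^-$. The complex linear involution
$\rho(h_1,h_2)(\xi):=(h_1(-\xi),-h_2(-\xi))$ satisfies $\rho f_n^\pm=\pm f_n^\pm$.
Since $p_\e,a_\e$ are real and even,
\begin{equation}\label{sym}
\rho\,\cL_{\mu,\e}\,\rho=-\cL_{-\mu,\e}\,,\qquad \overline{\cL_{\mu,\e}}=\cL_{-\mu,\e}\,.
\end{equation}
The symmetries of \eqref{WW} give two elements of $\ker\cL_{0,\e}$. Adding a constant to
$\Phi$ gives $f_0^-$. Translation, that is $(\hat\eta,\hat\Phi)=(\zeta_x,\Phi_x)$, gives a vector
$\mathfrak t_\e=\e f_1^-+\cO(\e^2)$ with $\rho\,\mathfrak t_\e=-\mathfrak t_\e$.

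By ellipticity generalized eigenfunctions are smooth, so we may regard $\cL_{\mu,\e}$ as an
operator from $H^4$ to $H^3$. Let $P_{\mu,\e}$ be its Riesz projector for a small circle
centered at $0$. It is analytic in the parameters \cite[Chapter VII]{Kato}. Hence the vectors
$f_n^\pm(\mu,\e):=P_{\mu,\e}f_n^\pm$, $n=1,0$, form an analytic basis of $\cV_{\mu,\e}$.

\begin{lem}\label{lem:A}
{\bf (A real matrix)}
For $\mu\neq0$, in the basis $\big(\im\mu f_n^+(\mu,\e)\,;\,f_n^-(\mu,\e)\big)$, the matrix of
$\cL_{\mu,\e}|_{\cV_{\mu,\e}}$ is $\im\mu\,(c_\e-\tA(\mu,\e))$, where $\tA$ is real, even
in $\mu$, and analytic near $(0,0)$. Its characteristic polynomial is also even in $\e$.
\end{lem}

\begin{proof}
Let $\big(\begin{smallmatrix}\tL_{++}&\tL_{+-}\\ \tL_{-+}&\tL_{--}\end{smallmatrix}\big)$
be the matrix in the basis $(f_n^+(\mu,\e);f_n^-(\mu,\e))$. By \eqref{sym},
$\rho f_n^\pm(\mu,\e)=\pm f_n^\pm(-\mu,\e)$ and $\overline{f_n^\pm(\mu,\e)}=f_n^\pm(-\mu,\e)$.
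Using \eqref{sym} again, the diagonal blocks are odd in $\mu$ and purely imaginary, and the
off-diagonal blocks are even in $\mu$ and real.

The vectors $f_n^-(0,\e)$ span the $(-1)$-eigenspace of $\rho$ in $\cV_{0,\e}$. So, for $\e\ne0$,
\begin{equation}\label{kernel}
\mathrm{span}\{f_1^-(0,\e),f_0^-(0,\e)\}=\mathrm{span}\{\mathfrak t_\e,f_0^-\}\subset\ker\cL_{0,\e}\,.
\end{equation}
Thus $\tL_{+-}$ vanishes at $\mu=0$. Being even, it is divisible by $\mu^2$. Therefore
\begin{equation}\label{defA}
c_\e-\tA=\begin{pmatrix}\tL_{++}/(\im\mu)&-\tL_{+-}/\mu^2\\ \tL_{-+}&\tL_{--}/(\im\mu)\end{pmatrix}
\end{equation}
is real, even and analytic. Finally $c_{-\e}=c_\e$, and translation by $\pi$ conjugates
$\cL_{\mu,\e}$ to $\cL_{\mu,-\e}$.
\end{proof}

\begin{lem}\label{lem:split}
{\bf (Splitting)}
The matrix $\tA$ is similar to $\mathrm{diag}(\tA_1,\tA_0)$, where $\tA_1,\tA_0$ are
non-scalar real $2\times2$ matrices with characteristic polynomials
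$(v-v_1)^2+\delta$ and $(v-v_0)^2-\delta_0$. The coefficients are real analytic in
$(\tth,\mu^2,\e^2)$, and
\begin{equation}\label{split}
\begin{gathered}
v_1=\cg+r(\e^2,\mu^2)\,,\qquad
\delta(\mu,\e)=\delta(0,\e)-\tfrac1{64}\te_{22}^2\,\mu^2\big(1+r(\e^2,\mu^2)\big)\,,\\
v_0=r(\e^2)\,,\qquad \delta_0=\mu^{-1}\tanh(\tth\mu)+r(\e^2)\,.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{flat} the eigenvalues of $\tA(\mu,0)$ are
$$
\frac{\Omega(1\pm\mu)-\Omega(1)}{\pm\mu}=\cg\mp\tfrac18\te_{22}\,\mu+\cO(\mu^2)
\qquad\text{and}\qquad\pm\sqrt{\mu^{-1}\tanh(\tth\mu)}\,.
$$
At $\mu=0$ the two pairs are disjoint, since $\cg^2<\tth$ by Lemma \ref{lem:signs}(i).
The corresponding Riesz projectors of $\tA$ give real blocks $\tA_1,\tA_0$, analytic in
$(\mu^2,\e)$, whose characteristic polynomials are even in $\e$. The values at $\e=0$
then give \eqref{split}.

The block $\tA_0$ has distinct eigenvalues. If $\tA_1(0,0)$ were scalar, then
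$\tA_1-v_1$ would be $\cO(\mu^2)$ at $\e=0$, and $\delta(\mu,0)=\det(\tA_1-v_1)$ would be
$\cO(\mu^4)$. This contradicts \eqref{split}. So $\tA_1$ is non-scalar near $(0,0)$.
\end{proof}

It remains to compute $\delta(0,\e)$ up to order $\e^4$.

\section{Expansion of the averaged Lagrangian}\label{sec:lag}

\subsection{Luke's Lagrangian on wave trains}

Luke's principle \cite{Luke} states that Laplace's equation, the bottom condition and
\eqref{WW} are the Euler-Lagrange equations of the density
$F:=-\int_0^\zeta\big(\Phi_t+\frac12|\nabla\Phi|^2+y\big)\de y$.
Set $\phi(t,x,z):=\Phi(t,x,z\zeta)$, and view $q:=(\zeta,\phi)$ as a function of $(t,x)$
with values in $\mathsf H:=\bR\times H^1(0,1)$. Then
$$
F=F(q,q_t,q_x)=-\frac{\zeta^2}2-\int_0^1\Big(\zeta\phi_t-z\zeta_t\phi_z
+\frac{(\zeta\phi_x-z\zeta_x\phi_z)^2+\phi_z^2}{2\zeta}\Big)\de z\,.
$$
This is a smooth function on $\{\zeta>0\}\subset\mathsf H^3$. It does not change when a
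multiple of $\mathsf e:=(0,1)$ is added to its first argument.

A {\it wave train} with parameters $\mathbf p=(k,\omega,\beta,\gamma)$ and profile
$q:\bT\to\mathsf H$ is the function $q(\theta)+(\beta x-\gamma t)\mathsf e$, where
$\theta:=kx-\omega t$. If it solves the water waves equations, then its profile is a
critical point of
\begin{equation}\label{defcA}
\cA(q;\mathbf p):=\av{F(q,\,-\omega q'-\gamma\mathsf e,\,kq'+\beta\mathsf e)}\,.
\end{equation}
The Stokes wave is such a solution, with parameters $\mathbf p_\e:=(1,c_\e,0,\tth)$.

For an even periodic surface $\zeta$, with conformal coordinate $\xi+\im\sigma$ and
conformal depth $d$, put
$$
m:=\av\zeta\,,\qquad N:=m-d\,,\qquad V:=\av{(\zeta-m)^2}\,,
$$
the averages being taken in $x$. Given $\mathbf p$, let
$$
c:=\omega/k-\beta\,,\qquad B:=\gamma-\beta^2/2\,.
$$
The {\it trial profile} of a surface of period $2\pi/k$ is obtained by choosing the potential
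so that $\Phi-\omega x/k=-c\,\xi$ at $t=0$. The profile of a solution is the trial profile of
its own surface, up to a multiple of $\mathsf e$. Indeed $\Phi-\omega x/k+c\,\xi$ is then
periodic and harmonic, with zero normal derivative on both boundaries.

For every wave train
$\Phi_t+\frac12|\nabla\Phi|^2=-B-\frac12c^2+\frac12|\nabla(\Phi-\omega x/k)|^2$.
By conformal invariance $\av{\int_0^\zeta|\nabla\xi|^2\de y}=d$. Hence, on trial profiles,
\begin{equation}\label{trial}
\cA=Bm-\tfrac12m^2+\tfrac12\big(c^2N-V\big)\,.
\end{equation}

\subsection{The variance of a Stokes wave}

\begin{prop}\label{prop:V}
{\bf (Expansion of $V$)}
For the Stokes waves $N=\e^2/(2\tau)+r(\e^4)$, and $V$ is an analytic function of $(N,m)$ with
\begin{equation}\label{expV}
V=\tanh(m)\,N+V_2(m)\,N^2+V_3(m)\,N^3+\cO(N^4)\,.
\end{equation}
Here $V_2(m),V_3(m)$ are the functions \eqref{V23} evaluated at depth $m$.
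\end{prop}

\begin{proof}
Write the surface as $y=d+w(\xi)$. Then $w$ is even with zero mean, and $x_\xi=1+Kw$,
where $K:=D\coth(dD)$. Changing variable from $x$ to $\xi$ in the averages, we find
$$
N=\av{wKw}\,,\qquad V=Q-N^2\,,\qquad Q:=\av{w^2}+\av{w^2Kw}\,.
$$
So \eqref{trial} becomes $\cA=Bd-\frac12d^2-\frac12(Q-\nu N)$, with $\nu:=c^2+2(B-d)$.
Conversely, every small smooth even $w$ with zero mean defines in this way a surface of
conformal depth $d$. Therefore the function $w=\sum_{n\ge1}a_n\cos n\xi$ of a Stokes wave is
a critical point of $Q-\nu N$ at fixed $d$ and $\nu$:
\begin{equation}\label{babenko}
2(1-\nu K)w+2wKw+K(w^2)=\text{const}\,.
\end{equation}

Until the last step of this proof, $\tau$ and $T$ stand for $\tanh d$ and $\tanh^2d$.
The quantities $d,m,N,V$ are analytic and even in $\e$. By Theorem \ref{thm:stokes},
$w=\e\cos\xi+\cO(\e^2)$, both $d$ and $m$ equal $\tth+\cO(\e^2)$, and $\nu=\tau+\cO(\e^2)$.
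This gives the expansion of $N$. It also shows that $(\e^2,\tth)\mapsto(N,m)$ is an
analytic change of variables, so $V$ is analytic in $(N,m)$.

The eigenvalues $K_n=n\coth(nd)$ of $K$ increase with $n$, and
$$
\tau K_1=1\,,\qquad\tau K_2=1+T\,,\qquad\tau K_3=1+\frac{8T}{3+T}\,.
$$
Thus $1-\nu K$ is invertible on the harmonics $n\ge2$. By \eqref{babenko}, the part of $w$
with $n\ge3$ is $\cO(\e^3)$, and then the part with $n\geq4$ is $\cO(\e^4)$. Consequently
\begin{equation}\label{Qtrunc}
Q-\tau N=-\frac T2a_2^2+\alpha_1a_1^2a_2-\frac{4T}{3+T}a_3^2+\alpha_2a_1a_2a_3+\cO(\e^8)\,,
\end{equation}
where
$$
\alpha_1:=\frac{2K_1+K_2}4=\frac{3+T}{4\tau}\,,\qquad
\alpha_2:=\frac{K_1+K_2+K_3}2=\frac{9+14T+T^2}{2\tau(3+T)}\,.
$$
The second and third harmonics of \eqref{babenko}, and the formula for $N$, give
$$
Ta_2=\alpha_1a_1^2+\cO(\e^4)\,,\qquad \frac{8T}{3+T}a_3=\alpha_2a_1a_2+\cO(\e^4)\,,\qquad
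a_1^2=2\tau N-(1+T)a_2^2+\cO(\e^6)\,.
$$
Insert the third relation in \eqref{Qtrunc}:
$$
Q-\tau N=\Big[-\frac T2a_2^2+2\tau\alpha_1Na_2\Big]-\alpha_1(1+T)a_2^3
+\Big[-\frac{4T}{3+T}a_3^2+\alpha_2a_1a_2a_3\Big]+\cO(\e^8)\,.
$$
The two brackets are quadratic polynomials in $a_2$ and in $a_3$ respectively, evaluated
within $\cO(\e^4)$ of their critical points. Up to $\cO(\e^8)$ they equal their critical
values $2\alpha_1^2N^2$ and $(3+T)\alpha_2^2a_1^2a_2^2/(16T)$. In the terms of order $\e^6$
we may replace $a_1^2$ by $2\tau N$ and $a_2$ by $(3+T)N/(2T)$. We obtain
$Q=\tau N+Q_2N^2+Q_3N^3+\cO(N^4)$, with
$$
Q_2=\frac{(3+T)^2}{8T}\,,\qquad
Q_3=\frac{3+T}{128\,\tau^7}\Big[(9+14T+T^2)^2-4(1+T)(3+T)^3\Big]\,.
$$
The last bracket equals $-27+36T+70T^2-12T^3-3T^4$.

Finally substitute $d=m-N$ in $V=Q-N^2$. Evaluate $\tau,T,s$ now at depth $m$, and use
$\tau'=s$, $\tau''=-2\tau s$ and $Q_2'=-s(9-T^2)/(4\tau^3)$. The coefficient of $N^2$ is
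$Q_2-s-1=V_2$, and that of $N^3$ is $Q_3-Q_2'-\tau s=V_3$.
\end{proof}

\subsection{The family of nearby wave trains}

Dilate the Stokes surfaces to period $2\pi/k$. The lengths $N,m$ are divided by $k$ and $V$
by $k^2$. So the variance of the dilated surfaces is
\begin{equation}\label{Vk}
V(N,k,m)=k^{-1}\tanh(km)\,N+V_2(km)\,N^2+k\,V_3(km)\,N^3+\cO(N^4)\,.
\end{equation}
By \eqref{trial}, the value of $\cA(\cdot\,;\mathbf p)$ on their trial profiles is
\begin{equation}\label{Lambda}
\Lambda(N,m;\mathbf p):=\Big(\gamma-\frac{\beta^2}2\Big)m-\frac{m^2}2
+\frac12\Big(\frac\omega k-\beta\Big)^2N-\frac12V(N,k,m)\,.
\end{equation}
If one of these profiles, with $N>0$, is a solution, then it is critical for $\cA$, and so
$\Lambda_N=\Lambda_m=0$ there. For the Stokes wave these equations read $c_\e^2=V_N$ and
$\tth=m+\frac12V_m$. At fixed $\tth$ they give
\begin{equation}\label{branch}
m=\tth-\tfrac12sN+\cO(N^2)\,,\qquad c_\e=\ch+\dot c\,N+\cO(N^2)\,.
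\end{equation}
Since $V_2\ge1$ we have $\dot c>0$. Hence $\pa_\e c_\e\ne0$ for small $\e\neq0$.

Fix such an $\e$. Take a Stokes wave with amplitude and depth $(\tilde\e,\tilde\tth)$ near
$(\e,\tth)$, rescale it to wave number $k$, and apply a Galilean boost of velocity $\beta$.
The result is a solution with $B=\tilde\tth/k$ and $c=c_{\tilde\e}(\tilde\tth)/\sqrt k$.
As $\pa_\e c_\e\neq0$, these two relations can be solved for $(\tilde\e,\tilde\tth)$.
We get a smooth family of solutions $q(\mathbf p)$, for all $\mathbf p$ near $\mathbf p_\e$.
Whitham's averaged Lagrangian is
$$
\sW(\mathbf p):=\cA(q(\mathbf p);\mathbf p)=\Lambda(N(\mathbf p),m(\mathbf p);\mathbf p)\,.
$$
Along this family
\begin{equation}\label{envelope}
\pa_q\cA=0\,,\qquad\Lambda_N=\Lambda_m=0\,,\qquad
\sW'=\pa_{\mathbf p}\cA=\pa_{\mathbf p}\Lambda\,.
\end{equation}

\section{The Whitham matrix and proof of Theorem \ref{thm:spectrum}}\label{sec:whitham}

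Restrict the parameters to the plane $\omega=c_\e+v(k-1)$, $\gamma=\tth+v\beta$, on which
$\omega/k-\beta=v+(c_\e-v)/k-\beta$. At the Stokes wave, the Hessian of $-2\Lambda$ in the
variables $(N,k,m,\beta)$ is
\begin{equation}\label{M}
\tM(v):=\left(\begin{array}{cc|cc}
V_{NN}&V_{Nk}+2c(c-v)&V_{Nm}&2c\\
V_{Nk}+2c(c-v)&V_{kk}-2N(c-v)(3c-v)&V_{km}&-2N(c-v)\\ \hline
V_{Nm}&V_{km}&2+V_{mm}&-2v\\
2c&-2N(c-v)&-2v&2(m-N)
\end{array}\right),
\end{equation}
where $c=c_\e$. We allow $v$ to be complex, and extend all linear and bilinear maps
complex-linearly.

\subsection{Slopes of the eigenvalues}

\begin{prop}\label{prop:whitham}
{\bf (The slopes are Whitham's characteristic speeds)}
Let $\e\neq0$ be small. Every eigenvalue $v$ of $\tA(0,\e)$ satisfies $\det\tM(v)=0$.
\end{prop}

In this subsection $\e$ is fixed, and constants may depend on it.
Let $q$ be the profile of the Stokes wave. Let $F',F''$ be the derivatives of $F$ at the
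argument appearing in \eqref{defcA}, with $\mathbf p=\mathbf p_\e$.
For $W:\bT\to\mathsf H$ and $R_1,R_2:\bT\to\mathsf H^3$ put
$$
J_0W:=(W,-c_\e W',W')\,,\qquad J_1W:=(0,-vW,W)\,,\qquad \bil{R_1}{R_2}:=\av{F''[R_1,R_2]}\,.
$$
If $\hat q=e^{\im\mu(x-vt)}W(x-c_\e t)$, then
$(\hat q,\hat q_t,\hat q_x)=e^{\im\mu(x-vt)}(J_0+\im\mu J_1)W$.
Suppose that $\hat q$ solves the linearized Euler-Lagrange equations. Pair them with
$e^{-\im\mu(x-vt)}Z(x-c_\e t)$ and integrate by parts over a period. This gives
\begin{equation}\label{weak}
\mathcal Q_\mu[W,Z]:=\bil{(J_0+\im\mu J_1)W}{(J_0-\im\mu J_1)Z}=0
\qquad\text{for all }Z\in H^1(\bT,\mathsf H)\,.
\end{equation}

To a pair $(a,b)\in\bC^2$ we associate the symmetry mode $\kappa:=aq'+b\,\mathsf e$ and the
parameter variation $\mathbf a:=(a,va,b,vb)$. A second pair $(\tilde a,\tilde b)$ gives
$\tilde\kappa$ and $\tilde{\mathbf a}$ in the same way.

\begin{lem}\label{lem:identity}
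{\bf (The Bloch form on modulated symmetry modes)}
Let $\cA''$ be the Hessian of $\cA$ with respect to $(q,\mathbf p)$ at the Stokes wave. Then
$$
\mathcal Q_\mu[\kappa+\im\mu W,\ \tilde\kappa-\im\mu Z]
=\mu^2\cA''\big[(W,\mathbf a),(Z,\tilde{\mathbf a})\big]+\cO(\mu^3)\,,
$$
uniformly for bounded $v,a,b,\tilde a,\tilde b$ and for $W,Z$ bounded in $H^1(\bT,\mathsf H)$.
\end{lem}

\begin{proof}
The variation $(W,\mathbf a)$ changes the argument of $F$ in \eqref{defcA} by exactly
$J_0W+J_1\kappa+aJ_1W'$. Therefore
\begin{equation}\label{hess}
\cA''\big[(W,\mathbf a),(Z,\tilde{\mathbf a})\big]
=\bil{J_0W+J_1\kappa}{J_0Z+J_1\tilde\kappa}+\av{F'[aJ_1Z'+\tilde aJ_1W']}\,.
\end{equation}
We have $F''[J_0\mathsf e,\cdot\,]=0$ and $F''[J_0q',\cdot\,]=\pa_\theta F'$.
Integrating by parts, we get for every periodic $R$
\begin{equation}\label{noether}
\bil{J_0\kappa}{R}=-a\av{F'[R']}\,.
\end{equation}
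In particular $\bil{J_0\kappa}{J_0Z}=-a\av{F'[J_0Z']}=0$ for smooth $Z$, because $q$ is
critical, and by density for all $Z$. Also
$\bil{J_0\kappa}{J_1\tilde\kappa}=-a\tilde a\av{F'[J_1q'']}=\bil{J_1\kappa}{J_0\tilde\kappa}$.

The left-hand side in the statement equals
$$
\bil{J_0\kappa+\im\mu(J_0W+J_1\kappa)-\mu^2J_1W}
{J_0\tilde\kappa-\im\mu(J_0Z+J_1\tilde\kappa)-\mu^2J_1Z}\,.
$$
Its terms of order $0$ and $1$ in $\mu$ vanish by the two identities just proved.
By \eqref{noether}, the coefficient of $\mu^2$ is the right-hand side of \eqref{hess}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:whitham}]
{\it Step 1: the eigenfunctions tend to a nonzero symmetry mode.}
Along a sequence $\mu\to0^+$, choose eigenvalues $v_\mu\to v$ of $\tA(\mu,\e)$ and unit
eigenvectors $(\alpha_\mu^+,\alpha_\mu^-)\in\bC^2\times\bC^2$ that converge to an eigenvector
$(\alpha^+,\alpha^-)$ of $\tA(0,\e)$. We claim that $\alpha^-\neq0$.

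Differentiating the traveling wave equations in $\e$ gives a vector that $\cL_{0,\e}$ maps
to $-(\pa_\e c_\e)\,\mathfrak t_\e\ne0$. This vector lies in the generalized kernel, hence in
$\cV_{0,\e}$. Moreover $\cL_{0,\e}f_0^+(0,\e)=-f_0^-+\cO(\e)$ is independent of
$\mathfrak t_\e$. So $\cL_{0,\e}$ has rank at least two on $\cV_{0,\e}$. At $\mu=0$ its only
nonzero block is $\tL_{-+}$, which is therefore invertible. If $\alpha^-$ were zero,
\eqref{defA} would give $\tL_{-+}\alpha^+=0$ and so $\alpha^+=0$. This proves the claim.

By Lemma \ref{lem:A} and \eqref{kernel}, $\cL_{\mu,\e}$ has the eigenvalue
$\lambda=\im\mu(c_\e-v_\mu)$ with an eigenfunction
$$
f=a_\mu\mathfrak t_\e+b_\mu f_0^-+\cO(\mu)\quad\text{in }H^4\,,\qquad
(a_\mu,b_\mu)\to(a,b)\ne(0,0)\,.
$$

{\it Step 2: passage to Luke's variables.}
The solution $h=e^{\lambda t+\im\mu\xi}f$, with $f=(f^{(1)},f^{(2)})$, corresponds to the
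linearized water wave
$$
\hat\eta=e^{\lambda t+\im\mu\xi}\,\frac{f^{(1)}}{x_\xi}\,,\qquad
\hat\Phi=e^{\lambda t+\im\mu\xi}\,\frac{\cosh(\sigma(D+\mu))}{\cosh(d(D+\mu))}f^{(2)}\,.
$$
The associated variation of $(\zeta,\phi)$ is
$\hat q=(\hat\eta,\,\hat\Phi+z\hat\eta\Phi_y)|_{y=z\zeta}$, and it solves the linearized
Euler-Lagrange equations. In the fixed frame $\xi-(x-c_\e t)$ is periodic. Hence
$\hat q=e^{\im\mu(x-v_\mu t)}(\mathcal T_\mu f)(x-c_\e t)$, where the linear operator
$\mathcal T_\mu:H^4\to H^1(\bT,\mathsf H)$ defined by these formulas is bounded and smooth
in $\mu$. By the definition of the symmetry modes, $\mathcal T_0\mathfrak t_\e=q'$ and
$\mathcal T_0f_0^-=\mathsf e$. So \eqref{weak} holds, with $v=v_\mu$, for the profile
$$
\mathcal T_\mu f=a_\mu q'+b_\mu\mathsf e+\im\mu W_\mu\,,\qquad
W_\mu\text{ bounded in }H^1(\bT,\mathsf H)\,.
$$

{\it Step 3: testing against the family of wave trains.}
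Given $(\tilde a,\tilde b)$, form $\mathbf a_\mu$ and $\tilde{\mathbf a}_\mu$ from
$(a_\mu,b_\mu)$ and $(\tilde a,\tilde b)$, using $v_\mu$. Let $Z_\mu$ be the derivative of
$q(\mathbf p)$ in the direction $\tilde{\mathbf a}_\mu$. Differentiating \eqref{envelope} in
this direction shows that
$$
\cA''\big[(W,\mathbf a_\mu),(Z_\mu,\tilde{\mathbf a}_\mu)\big]
=\sW''[\mathbf a_\mu,\tilde{\mathbf a}_\mu]\qquad\text{for every }W\,.
$$
For $W=W_\mu$ the left-hand side is $\cO(\mu)$, by \eqref{weak} and Lemma \ref{lem:identity}.
In the limit we get $\sW''[\mathbf a,\tilde{\mathbf a}]=0$ for all $(\tilde a,\tilde b)$.

Let $(\hat N,\hat m)$ be the derivative of $(N(\mathbf p),m(\mathbf p))$ in the direction
$\mathbf a$. We claim that $\tM(v)$ annihilates the nonzero vector $(\hat N,a,\hat m,b)$.
The first and third rows do so by differentiation of $\Lambda_N=\Lambda_m=0$. The second and
fourth do so by differentiation of $\pa_{\mathbf p}\Lambda=\sW'$, since
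$\sW''[\mathbf a,\tilde{\mathbf a}]=0$.
\end{proof}

\subsection{The discriminant}

\begin{prop}\label{prop:disc}
{\bf (The discriminant at $\mu=0$)}
There is a real analytic function $j(\tth)$ such that
\begin{equation}\label{disc}
\delta(0,\e)=\tfrac18\te_{22}\,\big(1+j\,\e^2\big)\big(\eWB\,\e^2+\etaWB\,\e^4+r(\e^6)\big)\,.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: a Schur complement.}
At fixed $\tth$ we use $N$ as parameter in place of $\e^2$. By \eqref{Vk} and \eqref{branch},
up to $\cO(N^2)$,
\begin{align*}
V_{NN}&=2V_2+(6V_3-sV_2')N\,,& V_{Nm}&=s+\dot sN\,,& V_{Nk}&=-2\ch u+\tth\dot sN\,,\\
V_{kk}&=(4\ch u-2\tth^2\tau s)N\,,& V_{mm}&=-2\tau sN\,,& V_{km}&=-2\tth\tau sN\,.
\end{align*}
Let $C$ be the lower right block of \eqref{M}, and let $\ell_1,\ell_2$ be the rows of the
upper right block. At $(v,N)=(\cg,0)$ we have
$$
\det C=4\Dh\neq0\,,\qquad C^{-1}\ell_1=(X,Y)\,.
$$
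Near this point $\det\tM=\det C\,\det\Sigma$, where
$\Sigma_{ij}:=\tM_{ij}-\ell_i\cdot C^{-1}\ell_j$ for $i,j=1,2$.
The differential of $\ell_1\cdot C^{-1}\ell_1$ at this point is
$2(X,Y)\cdot\de\ell_1-(X,Y)\cdot\de C\,(X,Y)$, and $\ell_2$ is divisible by $N$.
So, with the notation \eqref{linear}--\eqref{etaWB} and up to terms of second order in
$(v-\cg,N)$,
\begin{equation}\label{Sigma}
\Sigma_{11}=2\ch^3\eWB+\Theta N-4XY(v-\cg)\,,\quad
\Sigma_{12}=-2\ch(v-\cg-\dot vN)\,,\quad
\Sigma_{22}=-\tfrac12\ch\te_{22}N\,.
\end{equation}
Moreover, at $N=0$ we have exactly $\Sigma_{12}=-2\ch(v-\cg)$ and $\Sigma_{22}=0$.

{\it Step 2: the zeros of $\det\tM$ near $\cg$.}
Let $v_*(N)=\cg+\dot vN+\cO(N^2)$ be the zero of $\Sigma_{12}$, and put $\chi:=v-v_*(N)$.
At $N=0$ we have $-\det\Sigma=4\tau\chi^2$. By the Weierstrass preparation theorem,
\begin{equation}\label{prep}
\Sigma_{12}^2-\Sigma_{11}\Sigma_{22}=E(\chi,N)\big((\chi-\chi_0)^2+\tilde\delta\,\big)\,.
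\end{equation}
Here $E$, $\chi_0(N)$ and $\tilde\delta(N)$ are real analytic, also in $\tth$, with
$E=4\tau+\cO(N)$ and $\chi_0,\tilde\delta=\cO(N)$.

Write $\equiv$ for equality modulo $\cO(N^3)$ and analytic multiples of $\eWB N^2$.
The term $\Sigma_{12}^2$ has a double zero at $\chi=0$. So the $\chi$-derivative of
\eqref{prep} at $\chi=0$ gives $8\tau\chi_0=\pa_v(\Sigma_{11}\Sigma_{22})+\cO(N^2)$,
and \eqref{Sigma} yields
$$
\chi_0^2\equiv\Big(\frac{\te_{22}XY}{4\ch}\Big)^2N^2\,.
$$
The value of \eqref{prep} at $\chi=0$ gives
$$
\chi_0^2+\tilde\delta\equiv\frac{\te_{22}}{8\ch}\,N\Big(2\ch^3\eWB+(\Theta-4XY\dot v)N\Big)\,.
$$
Subtracting, and recalling \eqref{etaWB}, we find
$\tilde\delta\equiv\frac18\te_{22}\big(\eWB\,2\tau N+\etaWB\,(2\tau N)^2\big)$.
Since $2\tau N=\e^2+r(\e^4)$, the function $\tilde\delta$ has the form of the right-hand
side of \eqref{disc}.

{\it Step 3: $\delta(0,\e)=\tilde\delta$.}
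First let $\tth>\hWB$ and let $\e\ne0$ be small. Then $\tilde\delta>0$ by
Lemma \ref{lem:signs}(i), so the only zeros of $\det\tM$ near $\cg$ are the non-real numbers
$v_*+\chi_0\pm\im\tilde\delta^{1/2}$. By Proposition \ref{prop:whitham}, one of them is a root
of the real polynomial $(v-v_1)^2+\delta$ at $\mu=0$. Then so is the other, and
$\delta(0,\e)=\tilde\delta$.

The Taylor coefficients in $\e$ of $\delta(0,\e)$ and of $\tilde\delta$ are analytic functions
of $\tth\in(0,\infty)$. They agree for $\tth>\hWB$, hence for every $\tth$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
With the notation of Lemma \ref{lem:split} and Proposition \ref{prop:disc}, set
$$
\omega_1:=c_\e-v_1\,,\qquad\omega_0:=c_\e-v_0\,,\qquad
\DBF:=\frac{64\,\delta(\mu,\e)}{\te_{22}(1+j\e^2)}\,.
$$
Take $-\frac\mu8\te_{22}(1+j\e^2)$ and $\mu\delta_0$ as the upper right entries of
$\mathtt U$ and $\mathtt S$. The stated expansions follow from \eqref{split} and \eqref{disc}.
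The matrices $\mathtt U$ and $\mathtt S$ have the same characteristic polynomials as
$\im\mu(c_\e-\tA_1)$ and $\im\mu(c_\e-\tA_0)$, and none of these four matrices is scalar.
Non-scalar $2\times2$ matrices with the same characteristic polynomial are similar.
Lemma \ref{lem:A} concludes the proof.
\end{proof}

\appendix

\section{Signs of the coefficients}\label{app}

We prove Lemma \ref{lem:signs}, using only the definitions \eqref{linear}--\eqref{etaWB}.

\paragraph{Proof of (i).}
Let $g:=\tth/\tau$. Then $g'=(\tau-\tth s)/T>0$. Also $g''=2(g-1)/\sinh^2\tth<2$, because
$g<\cosh^2\tth$. So $g-\frac14g'^2$ has the positive derivative $g'(1-\frac12g'')$, and it tends
to $1$ as $\tth\to0$. Since $\cg^2=u^2+\tth s$,
$$
\Dh=\tth T-u^2=\tau^3\big(g-\tfrac14g'^2\big)>0\,.
$$
By \eqref{eWB},
$$
\Xi:=4\ch\Dh\,\eWB=\tfrac12(9-10T+9T^2)\big(g-\tfrac14g'^2\big)-4-2s-3gs^2\,.
$$
If $T\le\frac59$, then $g=\sum_{n\ge0}T^n/(2n+1)\le1+T/(3s)\le\frac{17}{12}$, and so
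$$
\Xi\le\tfrac12g\,(3+2T+3T^2)-4\le\tfrac{17}{12}\cdot\tfrac{68}{27}-4<0\,.
$$
If $T\ge\frac59$, then $9-10T+9T^2$ is positive and increasing, while $s$ and
$gs=2\tth/\sinh(2\tth)$ decrease. Hence $\Xi'>0$ in this range. Finally
$$
\Xi=-0.04\ldots\ \text{ at }\tth=\tfrac12\log15\ \ (\tau=\tfrac78)\,,\qquad
\Xi=0.11\ldots\ \text{ at }\tth=\tfrac12\log16\ \ (\tau=\tfrac{15}{17})\,.
$$
So $\eWB$ has a unique zero $\hWB$. It lies between these two depths, and $\eWB'(\hWB)>0$.

\paragraph{Proof of (ii).}
By the previous step, at $\tth=\hWB$,
$$
1.354<\tth<1.387\,,\quad0.875<\tau<0.883\,,\quad0.765<T<0.78\,,\quad
0.22<s<0.235\,,\quad0.935<\ch<0.94\,.
$$
Substituting these bounds in \eqref{linear}--\eqref{abbrev} gives, in turn,
\begin{gather*}
0.62<\cg<0.65\,,\qquad 0<u<0.32\,,\qquad\Dh>0.93\,,\qquad0<\te_{22}<2.2\,,\\
0<X<0.83\,,\qquad0<Y<1.1\,,\qquad0<\dot c<1.15\,,\qquad V_2'<0\,,\qquad\dot s<-0.5\,.
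\end{gather*}
Since $2\tau sX<0.35$, we have $\dot s+2\tau sX<0$. Hence
$\dot v<(2.52\cdot1.15+0.64\cdot1.1)/1.87<2$.
The quartic polynomial in \eqref{V23} increases on $[0,1]$ and exceeds $35$ at $T=0.765$.
As $\tau^7<0.42$ and $\tau^3<0.69$,
$$
V_3>\frac{3.765\cdot35}{128\cdot0.42}+\frac{0.22\cdot5.9}{4\cdot0.69}>2.9\,.
$$
In \eqref{etaWB} the terms $-sV_2'$ and $-2X\dot s$ are positive. We discard them and bound
the other six terms in the order in which they appear:
$$
4\ch^5\,\etaWB(\hWB)>17.4-5.1-0.3-2.8-7.4-1=0.8>0\,.
$$
This proves the lemma. \qed

\medskip
For the value quoted in Remark \ref{rem:value}, we evaluate the eight terms of \eqref{etaWB}
at $\hWB\approx1.3627828$:
$$
18.8572+0.0726+0.9149-4.7933-0.2501-2.4789-5.4603-0.7298=6.1323\,.
$$
At this depth $4\ch^5\approx2.8814$ and $\eWB'\approx1.3073$.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Bab} K. I. Babenko, {\it Some remarks on the theory of surface waves of finite amplitude}.
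Soviet Math. Dokl. 35 (1987).

\bibitem{Ben} T. B. Benjamin, {\it Instability of periodic wavetrains in nonlinear dispersive systems}.
Proc. R. Soc. Lond. A 299 (1967).

\bibitem{BF} T. B. Benjamin, J. E. Feir, {\it The disintegration of wave trains on deep water. Part 1}.
J. Fluid Mech. 27 (1967).

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues,
{\it Modulated equations of Hamiltonian PDEs and dispersive shocks}. arXiv:1911.10067.

\bibitem{BNR} S. Benzoni-Gavage, P. Noble, L. M. Rodrigues,
{\it Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids}.
J. Nonlinear Sci. 24 (2014); arXiv:1303.6467.

\bibitem{BMV1} M. Berti, A. Maspero, P. Ventura,
{\it Full description of Benjamin-Feir instability of Stokes waves in deep water}.
Invent. Math. 230 (2022); arXiv:2109.11852.

\bibitem{BMV3} M. Berti, A. Maspero, P. Ventura,
{\it Benjamin-Feir instability of Stokes waves in finite depth}.
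Arch. Ration. Mech. Anal. 247 (2023); arXiv:2204.00809.

\bibitem{BMV4} M. Berti, A. Maspero, P. Ventura,
{\it Stokes waves at the critical depth are modulational unstable}. arXiv:2306.13513 (June 2023).

\bibitem{BrM} T. J. Bridges, A. Mielke, {\it A proof of the Benjamin-Feir instability}.
Arch. Ration. Mech. Anal. 133 (1995).

\bibitem{BR} T. J. Bridges, D. J. Ratliff,
{\it Reappraisal of Whitham's 1967 theory for wave-mean flow interaction in shallow water}.
arXiv:2203.04033.

\bibitem{BDSD} E. Byrnes, B. Deconinck, A. Semenova, S. Dyachenko,
{\it Instabilities of finite-depth Stokes waves}. arXiv:2612.00349.

\bibitem{CN} B. Chen, H. Q. Nguyen,
{\it The Benjamin-Feir stability diagram for Stokes waves with constant vorticity in finite depth}.
arXiv:2611.18203.

\bibitem{CMP} W. A. Clarke, R. Marangell, W. R. Perkins,
{\it Rigorous justification of the Whitham modulation equations for equations of Whitham-type}.
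arXiv:2112.00049.

\bibitem{CSV} A. Constantin, W. Strauss, E. V\u{a}rv\u{a}ruc\u{a},
{\it Global bifurcation of steady gravity water waves with critical layers}.
Acta Math. 217 (2016); arXiv:1407.0092.

\bibitem{FS} L. Fan, C. Sun,
{\it Modulational stability of finite-depth Stokes waves with constant vorticity}. arXiv:2611.05237.

\bibitem{HHY} T.-Y. Hsiao, V. M. Hur, Z. Yang,
{\it Unstable Stokes waves in constant vorticity flows of finite depth}. arXiv:2611.04509.

\bibitem{HY} V. M. Hur, Z. Yang, {\it Unstable Stokes waves}. Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{Jo} R. S. Johnson,
{\it On the modulation of water waves in the neighbourhood of $kh\approx1.363$}.
Proc. R. Soc. Lond. A 357 (1977).

\bibitem{KM} T. Kakutani, K. Michihiro,
{\it Marginal state of modulational instability. Note on Benjamin-Feir instability}.
J. Phys. Soc. Japan 52 (1983).

\bibitem{Kato} T. Kato, {\it Perturbation theory for linear operators}. Springer, 1966.

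\bibitem{Luke} J. C. Luke, {\it A variational principle for a fluid with a free surface}.
J. Fluid Mech. 27 (1967).

\bibitem{NS} H. Q. Nguyen, W. A. Strauss,
{\it Proof of modulational instability of Stokes waves in deep water}.
Comm. Pure Appl. Math. 76 (2023).

\bibitem{RTB} D. J. Ratliff, O. Trichtchenko, T. J. Bridges,
{\it Modulation leading to frequency downshifting of water waves in the vicinity of the
Benjamin-Feir transition}. arXiv:2410.17416.

\bibitem{Se} D. Serre,
{\it Spectral stability of periodic solutions of viscous conservation laws: large wavelength analysis}.
Comm. Partial Differential Equations 30 (2005).

\bibitem{Slu} A. V. Slunyaev,
{\it A high-order nonlinear envelope equation for gravity waves in finite-depth water}.
J. Exp. Theor. Phys. 101 (2005).

\bibitem{Str} D. J. Struik,
{\it D\'etermination rigoureuse des ondes irrotationnelles p\'eriodiques dans un canal \`a
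profondeur finie}. Math. Ann. 95 (1926).

\bibitem{SW} C. Sun, E. Wahl\'en,
{\it On the spectral stability of periodic capillary-gravity waves}. Preprint (2025).

\bibitem{WW} H. Wang, Q. Wang,
{\it Acoustic binding and modulational instability in two-layer Stokes waves}. arXiv:2612.09385.

\bibitem{Wh} G. B. Whitham, {\it Non-linear dispersion of water waves}. J. Fluid Mech. 27 (1967).

\end{thebibliography}
\end{footnotesize}
\end{document}
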